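\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fD}{\mathfrak D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Wormholes beyond Horndeski]{Instability of static spherically symmetric wormholes in scalar-tensor gravity beyond Horndeski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider static, spherically symmetric, asymptotically flat wormholes supported by a static scalar field in the theories beyond Horndeski. We show that none of them is stable: if the odd parity sector is healthy, then in every multipole $\ell\ge2$ the kinetic energy of the even parity perturbations fails to be positive. Under additional hypotheses we also obtain exponentially growing radial perturbations.
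\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}

We study the linear stability of traversable wormholes in theories of gravity with one scalar field. Such a wormhole violates the null convergence condition \cite{MT}, and the question is whether it can do so without being unstable. The Ellis--Bronnikov wormholes need a field of negative energy, and they have a growing mode \cite{GGS}. Rubakov \cite{Ru} proved that static, spherically symmetric wormholes supported by a cubic Galileon have a ghost or a gradient instability. Evseev and Melichev \cite{EM} extended this to all Horndeski theories, using the perturbation theory of \cite{KMS}.

That argument breaks down for the theories beyond Horndeski of Gleyzes, Langlois, Piazza and Vernizzi \cite{GLPV}. Franciolini, Hui, Penco, Santoni and Trincherini \cite{FHPST} and Mironov, Rubakov and Volkova \cite{MRV1} found that in these theories the kinetic matrix of the perturbations of a wormhole can be positive definite. This supported the conjecture, raised in \cite{MRV1}, that stable wormholes exist beyond Horndeski. An example satisfying all the known conditions against ghosts and gradient instabilities was given in \cite{MRV2}. Sufficient conditions against the remaining slow instabilities were derived in \cite{MV}, but the known examples do not meet them. The existence of a completely stable wormhole has therefore remained open, while the ghost is commonly regarded as eliminated, see for instance \cite{PTZC}.

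In this paper we show that the conjecture is false and that the ghost is still present. The kinetic matrix of the papers above is obtained by an integration by parts across a pole, and the term which is discarded carries the negative energy. Our main theorem covers the whole class of \cite{GLPV}, including the quintic terms, and it makes no assumption on the scalar sector at infinity. Section \ref{Sec2} contains abstract results on one dimensional constrained systems. In Section \ref{Sec3} we apply them to wormholes. The quadratic action and the initial value problem are treated in two appendices.

\subsection{The scalar-tensor theories}

Let $\mathcal M=\R_t\times\R_x\times S^2$ and write $\dot{}=\p_t$, ${}'=\p_x$. The scalar field is a function $\phi(x)$ which is not constant on any interval. We decompose the metric with respect to the timelike hypersurfaces $x=\mathrm{const}$:
\[
g=N^2dx^2+\gamma_{ab}(dy^a+N^adx)(dy^b+N^bdx),\qquad
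E_{ab}=\tfrac12(\gamma_{ab}'-D_aN_b-D_bN_a).
\]
We denote by $D$, $R$ and $G_{ab}$ the connection, the scalar curvature and the Einstein tensor of $\gamma$, and by $\sigma_j(E)$ the elementary symmetric functions of $E^a{}_b$. We consider the actions $\int\sqrt{-\gamma}\,\mathbf L\,dx\,d^3y$ with
\begin{equation}\label{action}
\mathbf L=a_0+a_1\sigma_1(E)+2a_2\sigma_2(E)+2a_3\sigma_3(E)+a_4R+a_5G^{ab}E_{ab},
\end{equation}
where the $a_j$ are arbitrary smooth functions of $(x,N)$.

Every Horndeski or beyond Horndeski action takes this form when $\phi=\phi(x)$ is inserted, with coefficients which are smooth functions of $\phi$ and $\phi'/N$. This is shown in \cite{GLPV} for a timelike gradient, and only signs change for a spacelike one, see also \cite[Appendix A]{FHPST}. General relativity with a minimally coupled field corresponds to $a_2=1/N$, $a_4=N$, $a_1=a_3=a_5=0$. The equation for $\phi$ follows from the equations for $g$ by the Bianchi identity.

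\subsection{Static wormholes}

By a wormhole we mean a smooth solution
\[
g=-A(x)^2dt^2+dx^2+r(x)^2\Omega,\qquad A>0,\quad r>0,\quad x\in\R,
\]
where $\Omega$ is the unit round metric. We put $p=A'/A$, $q=r'/r$, $s=p-q$. The perturbations depend on the following functions of $x$, all evaluated on the background:
\begin{gather*}
\cF=a_4+\tfrac12a_5',\qquad \cG=a_2+a_3p,\qquad \cH=a_2+a_3q,\\
\Theta=\p_N\big(r^2(a_1+4a_2q+2a_3q^2)-a_5\big),\qquad
\Gamma=r^2\p_N\big(a_1+2a_2(p+q)+2a_3pq\big),\\
\beta=\p_N(a_4-\tfrac12a_5q),\qquad \tilde\beta=\p_N(a_4-\tfrac12a_5p),\qquad
\Sigma=-\tfrac12r^2\p_N^2\mathbf L .
\end{gather*}
In general relativity $\cF=\cG=\cH=\beta=\tilde\beta=1$ and $\Theta=-4rr'$. We always suppose
\begin{equation}\tag{HO}\label{HO}
\cF>0,\qquad \cG>0,\qquad \cH>0 .
\end{equation}
These are the conditions for the absence of ghosts and gradient instabilities in the odd parity sector \cite{KMS,MRV1}, so they are no restriction in the search for a stable wormhole. At infinity we will use either
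\begin{equation}\tag{HC}\label{HC}
\int_{-\infty}^0A\cF\,dx=\int_0^\infty A\cF\,dx=\infty
\end{equation}
or the stronger hypothesis
\begin{equation}\tag{HA}\label{HA}
A,\ \cF,\ \cG,\ \cH\ \text{and}\ r/(1+|x|)\ \text{lie between two positive constants.}
\end{equation}
In general relativity \eqref{HC} says that radial null geodesics are complete. It is also needed in the Horndeski case, see \cite[footnote 8]{MRV1}. Hypothesis \eqref{HA} holds if both ends are asymptotically flat and $\cF,\cG,\cH$ have positive limits there.

We also introduce
\begin{gather}
\rho=Ar^2\cH,\qquad W=\rho s,\qquad \theta=\frac{\Theta}{Ar\cH},\qquad b=r\beta,\nonumber\\
K=4(\theta'b-\theta b')-A\cF\theta^2,\qquad
P=16A\Sigma+\frac{8A^2\Gamma\theta}{r}-2A^3\cG\theta^2.\label{KP}
\end{gather}
The conditions used in \cite{FHPST,MRV1,MRV2,MV} to exclude ghosts and radial gradient instabilities in the even parity sector are
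\begin{equation}\tag{HS}\label{HS}
K>0,\qquad P>0 .
\end{equation}
For instance, for the action of \cite{FHPST} the inequality $K>0$ is their (30), and $P/(2A^2K)$ is the squared sound speed in their (26).

\subsection{The linearized equations}

We keep $\phi$ unperturbed. If $\phi'$ has no zero this is a choice of gauge. Otherwise it selects a subclass of the perturbations, which is enough for an instability result. Let $Y$ be a real spherical harmonic of degree $\ell$ with $\int Y^2=1$, let $L=\ell(\ell+1)$, and let $i,j$ be indices on $S^2$. We write
\[
N=1+\nu Y,\qquad N_t=nY,\qquad N_i=\alpha\,\p_iY,\qquad
\gamma=-A^2e^{2HY}dt^2+r^2e^{2wY}\Omega,
\]
where $\nu,n,\alpha,H,w$ are functions of $(t,x)$. This is the Regge--Wheeler--unitary gauge of \cite{FHPST,MRV2}. For $\ell\ge2$ every even parity perturbation with $\delta\phi=0$ is brought to this form by a unique gauge transformation, which is found without any integration. Hence the unknowns are gauge invariant and no equation is lost. For $\ell=0$ the function $\alpha$ is absent. We put
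\[
k=2w'+\frac{L\alpha}{r^2},\qquad \mu=\Theta\nu+4r^2\cH(w'-sw).
\]

\begin{proposition}\label{quad}
The background satisfies
\begin{equation}\label{W}
W'=-A\cF .
\end{equation}
The quadratic part of the action is $\int\cL\,dt\,dx$, where
\begin{align}
\cL&=\frac1A\Big(\frac{L\cH}2(n-\dot\alpha)^2-n\dot\mu-2r^2\cF\dot w^2-4r^2\beta\dot\nu\dot w\Big)-u+AH\cC,\label{Lag}\\
u&=A\cG\Big(\frac{L(L-2)\alpha^2}{2r^2}-\frac{r^2k^2}2\Big)-A\nu\big(\Gamma k+2(L-2)\tilde\beta w\big)+A\Sigma\nu^2,\label{u}\\
\cC&=2(L-2)\cF w-\frac2r(r^3\cH k)'-\frac1A(A\Theta\nu)'+2L\beta\nu.\label{C}
\end{align}
\end{proposition}

Special cases of this action are in \cite{FHPST,MRV2}, and versions of \eqref{W} are in \cite{FHPST,PTZC}. We derive the general case in Appendix \ref{AppA}.

\subsection{Energies}

Let $\ell\ge2$. The equation for $H$ is the constraint $\cC=0$, and the equation for $n$ is $L\cH(n-\dot\alpha)=\dot\mu$. We eliminate $n$ and put $v=(w,\alpha,\nu)$. The Lagrangian becomes $T(\dot v)-U(v)+\int AH\cC\,dx$, where
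\begin{equation}\label{T}
T(v)=-\int\frac1A\Big(\frac{\mu^2}{2L\cH}+\alpha\mu+2r^2\cF w^2+4r^2\beta\nu w\Big)dx,
\qquad U(v)=\int u\,dx .
\end{equation}
Solutions with compact support in $x$ conserve the energy $T(\dot v)+U(v)$. Their positions and velocities belong to
\[
\cX_\ell=\{v\in C_0^\infty(\R)^3;\ \cC(v)=0\}.
\]
The absence of ghosts means that the kinetic energy $T$ is positive definite on $\cX_\ell$. By the index of $T$ we mean the maximal dimension of a subspace on which it is negative definite.

\subsection{Main result}

\begin{theorem}[Main Theorem]\label{main}
Consider a wormhole satisfying \eqref{HO} and \eqref{HC}, and let $\ell\ge2$.
\begin{enumerate}
\item The kinetic energy $T$ is not positive definite on $\cX_\ell$. Unless $\Theta$ vanishes identically, there exists $v\in\cX_\ell$ with $T(v)<0$.
\item If \eqref{HA} holds, there also exists $v\in\cX_\ell$ with $U(v)<0$.
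\end{enumerate}
\end{theorem}

For the backgrounds which pass the usual tests we can count the ghosts and locate them. We also show that no further constraint removes them. Put
\begin{equation}\label{cd}
c=(L-2)A\cF,\qquad d=Lb-\tfrac12W\theta .
\end{equation}

\begin{theorem}\label{thindex}
Suppose \eqref{HO}, \eqref{HC} and \eqref{HS}, and let $\ell\ge2$.
\begin{enumerate}
\item The function $d$ has at least one zero, and the index of $T$ equals the number of its zeros. Every neighborhood of a zero contains the support of some $v\in\cX_\ell$ with $T(v)<0$.
\item Every pair in $\cX_\ell\times\cX_\ell$ is the Cauchy datum $(v,\dot v)|_{t=0}$ of a smooth solution of the linearized equations with compact support in $x$. It exists for small $|t|$, and for all $t$ if the squared speeds $A^2\cG/\cF$ and $P/(2K)$ are bounded. In particular there are solutions of negative energy.
\end{enumerate}
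\end{theorem}

\begin{remark}
The zeros of $d$ are the ``$\Theta$-crossings'' of \cite{MRV2}, where it is shown that the solutions are regular at these points. The kinetic matrices of \cite{FHPST,MRV1} have $d^2$ in the denominator. They differ from the density of $T$ by a total derivative which is singular at $d=0$, see \eqref{squares}, and this is why their positivity does not imply that of $T$. On the Schwarzschild metric of mass $m$ we have $d=(L-2)r+6m$. Gleiser and Dotti \cite{GD} observed that for $m<0$ the zero of this function hides an instability from the usual analysis of the Zerilli equation.
\end{remark}

Our last result concerns growth in time. We will see that, where $\theta\neq0$, radial perturbations are described by $z=\delta r/A$ and the equation
\begin{gather}\label{radial}
\frac{2K}{\theta^2}\ddot z-\Big(\frac P{\theta^2}z'\Big)'+\Big(2\Big(\frac B\theta\Big)'+V\Big)z=0,\\
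B=A^3\cG s\theta-\frac{2A^2}r(\Gamma s-2\tilde\beta),\qquad V=-2A^3\cG s^2.\label{BV}
\end{gather}
This equation is hyperbolic if $KP>0$. The substitution $dx_*=(2K/P)^{1/2}dx$, $Z=(2KP)^{1/4}z/|\theta|$ then turns it into $\ddot Z-\p_{x_*}^2Z+\cV Z=0$. We consider the following hypothesis.

\medskip\noindent
(HR) \emph{There is $R_0$ such that $\theta\ne0$ for $|x|\ge R_0$. On both of these half-lines $x_*$ is unbounded, $\cV$ is bounded and $\liminf_{|x|\to\infty}\cV\ge0$. On at least one of them $\int|x_*\cV|\,dx_*<\infty$.}

\begin{theorem}\label{thgrowth}
Suppose \eqref{HO}.
\begin{enumerate}
\item Suppose that $\Theta$ has no zero, that \eqref{HA} and \eqref{HS} hold, and that $P\le CK$ and $|\Gamma|+r|\beta|+r|\tilde\beta|\le C|\Theta|$ for some constant $C$. Then there is a smooth radial solution of the linearized equations, with compactly supported data, for which $\sup_x|\delta r(t,x)|$ grows at least exponentially.
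\item Suppose that $\Theta$ has a zero, that $KP>0$ and that {\rm(HR)} holds. Then there is a smooth radial solution with time dependence $e^{\lambda t}$, $\operatorname{Re}\lambda>0$, such that $\delta r\not\equiv0$ and $Z\in H^1(dx_*)$ on both ends.
\end{enumerate}
\end{theorem}

Suppose for example that on both asymptotically flat ends the theory is general relativity with a massless scalar field. Then $\Theta=-4rr'$ there, so that $\Theta$ changes sign, and $\cV=O(r^{-3})$, see \cite{BFZ,GGS}. Part (2) gives a growing mode whenever the radial equation is hyperbolic, whatever the Lagrangian is near the throat.

\begin{remark}
An invertible change of fields does not affect the quadratic action. The conclusions therefore extend to all theories obtained from \eqref{action} by invertible conformal and disformal transformations. The degenerate higher order (DHOST) theories of class Ia arise in this way \cite{BLN}. A magnetic charge does not remove the ghost either, see Remark \ref{charge}.
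\end{remark}

\begin{remark}
We do not prove exponential growth for $\ell\ge2$, nor nonlinear instability. Rotating wormholes, thin shells and time dependent backgrounds $\phi=\phi_0t+\psi(x)$ are not covered.
\end{remark}

\section{Abstract setting}\label{Sec2}

In this section all coefficients are arbitrary smooth real functions on $\R$. We fix $\chi\in C_0^\infty(-2,2)$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$.

\subsection{Abstract result}

Given $c>0$, $d$ and $\theta$, we consider on $C_0^\infty(\R)^2$ the quadratic form
\begin{equation}\label{abs}
\cT(f,\nu)=\int\big(2cz^2-\theta\nu f\big)dx,\qquad\text{where}\quad cz=f'-d\nu .
\end{equation}

\begin{theorem}\label{thabs}
Suppose $\int_{-\infty}^0c=\int_0^\infty c=\infty$. Then $\cT$ is not positive definite. If $\theta\not\equiv0$, it takes negative values.
\end{theorem}

\begin{proof}
We use the classical device of testing on slowly truncated constants, see for example \cite[Section 2]{HH}. The function $\tau(x)=\int_0^xc$ is a diffeomorphism of $\R$. Therefore
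\begin{equation}\label{fR}
f_R=\chi(\tau/R)\in C_0^\infty(\R),\qquad \int\frac{f_R'^2}c\,dx=\frac1R\int\chi'^2 .
\end{equation}
If $\theta\not\equiv0$, choose $\nu\in C_0^\infty(\R)$ with $\int\theta\nu=1$. For large $R$ we have $f_R=1$ on the support of $\nu$, and so
\[
\cT(\Lambda f_R,\nu)=\frac{2\Lambda^2}R\int\chi'^2+2\int\frac{d^2\nu^2}c-\Lambda .
\]
This is negative if we take first $\Lambda$ and then $R$ large. If $\theta\equiv0$, choose $\nu\ne0$ such that the product $d\,\nu$ has integral zero, and let $f$ be its primitive with compact support. Then $z=0$ and $\cT(f,\nu)=0$.
\end{proof}

\subsection{The index of $\cT$}

\begin{proposition}\label{propindex}
Suppose that $J:=4(\theta'd-\theta d')-c\theta^2>0$. Then the index of $\cT$ equals the number of zeros of $d$, and $\cT$ takes negative values on pairs supported in any given neighborhood of a zero.
\end{proposition}

\begin{proof}
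At a zero $x_0$ of $d$ we have $\theta d'<0$. Thus the zero is simple and $\theta(x_0)\ne0$. Take $f$ supported in the given neighborhood with $f(x_0)=1$, and put $\nu_\epsilon=\Lambda\epsilon^{-1}\chi((x-x_0)/\epsilon)$. Since $d=O(\epsilon)$ on the support of $\nu_\epsilon$, the product $d\,\nu_\epsilon$ tends to $0$ in $L^2$. Hence
\[
\lim_{\epsilon\to0}\cT(f,\nu_\epsilon)=2\int\frac{f'^2}c-\Lambda\theta(x_0)\int\chi,
\]
which is negative for a suitable $\Lambda\in\R$. Pairs with disjoint supports are orthogonal for $\cT$, so the index is at least the number of zeros.

Where $d\ne0$ we substitute $\nu=(f'-cz)/d$ and obtain
\begin{equation}\label{squares}
2cz^2-\theta\nu f=2c\Big(z+\frac{\theta f}{4d}\Big)^2+\frac{Jf^2}{8d^2}-\Big(\frac{\theta f^2}{2d}\Big)'.
\end{equation}
If $f$ vanishes at all zeros of $d$, then $f/d$ is smooth, the last term integrates to zero and $\cT\ge0$. This is one linear condition for each zero, which gives the upper bound.
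\end{proof}

\subsection{Growing solutions}

Given $a,b,\theta,P,B,V$, we put $K=4(\theta'b-\theta b')-a\theta^2$ and consider
\begin{equation}\label{L0}
\cL_0=-2a\dot z^2-4b\dot\nu\dot z-\frac P{16}\nu^2-B\nu z-Vz^2+\eta(\theta\nu+4z').
\end{equation}
The Euler--Lagrange equations for $\eta$, $\nu$ and $z$ are
\begin{equation}\label{EL0}
4z'=-\theta\nu,\qquad \frac P8\nu=\theta\eta-Bz+4b\ddot z,\qquad
4\eta'=4a\ddot z+4b\ddot\nu-B\nu-2Vz .
\end{equation}
Where $\theta\ne0$, the first two determine $\nu$ and $\eta$, and the third becomes \eqref{radial}. On pairs with $4z'=-\theta\nu$ we define
\[
T_0=-\int(2az^2+4b\nu z)\,dx,\qquad U_0=\int\Big(\frac P{16}\nu^2+B\nu z+Vz^2\Big)dx .
\]
If $z$ has compact support in $\{\theta\ne0\}$, then
\begin{equation}\label{T0U0}
T_0=\int\frac{2K}{\theta^2}z^2dx,\qquad U_0=\int\Big(\frac P{\theta^2}z'^2-\frac{4B}\theta zz'+Vz^2\Big)dx .
\end{equation}

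\begin{proposition}\label{propconvex}
Suppose that $\theta$ has no zero, that $K>0$ and $0<P\le CK$, and that $U_0(z_0)<0$ for some $z_0\in C_0^\infty(\R)$. Then \eqref{EL0} has a global smooth solution with $z(0)=z_0$ such that $T_0(z(t))\ge e^{2\lambda t}T_0(z_0)$ for $t\ge0$ and some $\lambda>0$. Its support grows at most linearly.
\end{proposition}

\begin{proof}
This is the energy principle of \cite{LMP}. Define $\lambda>0$ by $\lambda^2T_0(z_0)=-U_0(z_0)$ and solve \eqref{radial} with data $(z_0,\lambda z_0)$. The speed of propagation is bounded, and the conserved energy $T_0(\dot z)+U_0(z)$ is zero. For $I=T_0(z(t))$ we get $\ddot I=2T_0(\dot z)-2U_0(z)=4T_0(\dot z)$. The Cauchy--Schwarz inequality gives $I\ddot I\ge\dot I^2$. Thus $\log I$ is convex, and its initial slope is $2\lambda$.
\end{proof}

When $\theta$ has a zero, $T_0$ is indefinite. We then use Pontryagin's theorem \cite[Chapter IX]{Bo}: a bounded selfadjoint operator on a complex Pontryagin space with $\kappa\ge1$ negative squares has a nonpositive invariant subspace of dimension $\kappa$. In particular it has an eigenvector.

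\begin{proposition}\label{proppont}
Suppose that $\theta$ has a zero, that $KP>0$ and that {\rm(HR)} holds. Then \eqref{EL0} has a smooth solution proportional to $e^{\lambda t}$, with $\operatorname{Re}\lambda>0$, $z\not\equiv0$ and $Z\in H^1$ on both ends.
\end{proposition}

\begin{proof}
Changing the signs of $a,b,P,B,V,\eta$ if necessary, we may suppose $K,P>0$. At a zero of $\theta$ we have $\theta'b>0$, so the zeros are finite in number. Let $I_0=[-R_0,R_0]$. Let $X$ be the Hilbert space of complex pairs $(z,\nu)\in H^1_{\rm loc}\times L^2_{\rm loc}$ with $4z'=-\theta\nu$ and
\[
\|\nu\|_{L^2(I_0)}^2+\int_{\R\setminus I_0}\big(|\p_{x_*}Z|^2+|Z|^2\big)dx_*<\infty .
\]
This norm controls $z$ in $H^1(I_0)$. Hence $(z,\nu)\mapsto z|_{I_0}$ is compact from $X$ to $C(I_0)$.

For compactly supported pairs we integrate by parts on $\R\setminus I_0$. Up to multiples of $|z(\pm R_0)|^2$, this set contributes $\int|Z|^2dx_*$ to $T_0$ and $\int(|\p_{x_*}Z|^2+\cV|Z|^2)dx_*$ to $U_0$. With these expressions $T_0$ and $U_0$ are bounded Hermitian forms on $X$. The negative part of $\cV$ tends to zero at infinity. For every $\Lambda>0$ the form $Q=U_0+\Lambda T_0$ is therefore a compact perturbation of the coercive form
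\[
\int_{I_0}\frac P{16}|\nu|^2dx+\int_{\R\setminus I_0}\big(|\p_{x_*}Z|^2+(\cV_++\Lambda)|Z|^2\big)dx_* .
\]

We next show that $T_0$ takes negative values. Let $\theta(x_0)=0$ and take a compactly supported pair with $z=1$, $\nu=0$ on $I_0$. Add $\nu_\epsilon=\sigma\epsilon^{-1}\chi((x-x_0)/\epsilon)$ to $\nu$ and $-\frac14\int_{-\infty}^x\theta\nu_\epsilon=O(\epsilon)$ to $z$. Cut the latter function off in $x>R_0$, which changes $\nu$ there by $O(\epsilon)$. As $\epsilon\to0$, the change of $T_0$ tends to $-4\sigma b(x_0)\int\chi$, and $\sigma$ is arbitrary. Thus $T_0$ takes negative values, and so does $Q$ once $\Lambda$ is fixed large enough.

We claim that there are $e=(z,\nu)\ne0$ in $X$ and $\zeta\in\mathbb C$ with
\begin{equation}\label{weak}
U_0(e,\cdot)=\zeta\,T_0(e,\cdot).
\end{equation}
If $Q$ is degenerate this holds with $\zeta=-\Lambda$. Otherwise $(X,Q)$ is a Pontryagin space with at least one negative square, and $T_0$ defines a bounded selfadjoint operator on it. We obtain $e\ne0$ and $\zeta_1$ with $T_0(e,\cdot)=\zeta_1Q(e,\cdot)$. If $\zeta_1$ were zero, \eqref{T0U0} would give $z=0$ on $\{\theta\ne0\}$ and thus $e=0$. So \eqref{weak} holds with $\zeta=\zeta_1^{-1}-\Lambda$.

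Consider now \eqref{EL0} with $\p_t^2$ replaced by $-\zeta$, and define $\eta$ up to a constant by the third equation. We test \eqref{weak} with $\tilde\nu\in C_0^\infty$ such that $\int\theta\tilde\nu=0$, and $\tilde z=-\frac14\int_{-\infty}^x\theta\tilde\nu$. This shows that the second equation holds up to a constant multiple of $\theta$, which we absorb in $\eta$. Since $P\ne0$ we can eliminate $\nu$, and $(z,\eta)$ solves a first order linear system with smooth coefficients on $\R$. In particular it is smooth.

Suppose that $\zeta\in[0,\infty)$. On the end where $\int|x_*\cV|<\infty$, the equation $-\p_{x_*}^2Z+\cV Z=\zeta Z$ has a basis of solutions asymptotic to $e^{\pm i\sqrt\zeta x_*}$, or to $1$ and $x_*$ if $\zeta=0$. No nonzero solution is in $L^2$. Thus $z$, $\nu$ and $\eta$ vanish on this end, and then everywhere, which is a contradiction. Hence $-\zeta$ has a square root $\lambda$ with $\operatorname{Re}\lambda>0$.
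\end{proof}

\section{Application of the abstract results to wormholes}\label{Sec3}

\subsection{Study of the energies}

We introduce
\[
z=\frac{rw}A,\qquad f=r^3\cH k+\frac r2\Theta\nu,\qquad M=\theta\nu+4z' .
\]
Up to a factor, $f$ is the variable $\tilde\psi$ of \cite{MRV2}. Since $(A/r)'=sA/r$, we have
\begin{equation}\label{subs}
\begin{gathered}
w'=\frac Ar(sz+z'),\qquad \mu=Ar\cH M,\\
k=\frac Ar\Big(\frac f\rho-\frac{\theta\nu}2\Big),\qquad
\frac{L\alpha}{r^2}=\frac Ar\Big(\frac f\rho-2sz-\frac M2\Big).
\end{gathered}
\end{equation}
None of these formulas involves a division by $d$, $\Theta$ or $r'$.

\begin{lemma}\label{lemT}
Let $\ell\ge2$ and let $c,d$ be given by \eqref{cd}. The map $v\mapsto(f,\nu)$ is a support preserving bijection from $\cX_\ell$ to $C_0^\infty(\R)^2$, and
\[
L\,T(v)=\cT(f,\nu).
\]
Moreover the function $J$ of Proposition \ref{propindex} equals $LK$.
\end{lemma}

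\begin{proof}
We have $(A\Theta\nu)'/A=(r\Theta\nu)'/r+s\Theta\nu$ and $rs\Theta=W\theta$. Therefore \eqref{C} reads
\begin{equation}\label{C2}
\cC=\frac2r(cz+d\nu-f').
\end{equation}
As $c>0$, the constraint determines $z$ from arbitrary $f$ and $\nu$, and \eqref{subs} then determines $\alpha$. This proves the first statement.

From \eqref{subs} we get $r\mu+2Lr\cH\alpha=2f-4Wz$, and thus
\[
\frac1A\Big(\frac{\mu^2}{2L\cH}+\alpha\mu\Big)=\frac ML(f-2Wz).
\]
We insert this in \eqref{T} and integrate by parts the two terms containing $z'$:
\begin{align}
L\,T&=-\int\Big((\theta\nu+4z')(f-2Wz)+2LA\cF z^2+4Lb\nu z\Big)dx\nonumber\\
&=\int\Big(4z(f'-d\nu)-2(LA\cF+2W')z^2-\theta\nu f\Big)dx.\label{Toff}
\end{align}
By \eqref{W} we have $LA\cF+2W'=c$, and by the constraint $f'-d\nu=cz$. This gives \eqref{abs}. Finally
\[
4(\theta'd-\theta d')=4L(\theta'b-\theta b')+2W'\theta^2,
\]
and subtracting $c\theta^2$ leaves $LK$.
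\end{proof}

\begin{lemma}\label{lemU}
For $\ell\ge2$ there are smooth functions $e_1,e_2$ such that
\[
u=\frac{L-2}{2L}A^3\cG\Big(\frac f\rho-2sz-\frac M2\Big)^2-\frac{A^3\cG f^2}{2\rho^2}+\frac P{16}\nu^2+\nu(e_1f+e_2z).
\]
\end{lemma}

\begin{proof}
We insert \eqref{subs} in \eqref{u}. Outside the first square, the coefficient of $\nu^2$ is $-\frac18A^3\cG\theta^2+\frac1{2r}A^2\Gamma\theta+A\Sigma$, which is $P/16$.
\end{proof}

Under \eqref{HA}, equation \eqref{W} gives $W=O(1+|x|)$ and hence
\begin{equation}\label{s}
s=W/\rho=O\big((1+|x|)^{-1}\big).
\end{equation}
It also shows that $s$ has at most one zero.

\subsection{Proof of Theorem \ref{main}}

By \eqref{HO} and \eqref{HC} the function $c$ satisfies the hypothesis of Theorem \ref{thabs}. Part (1) follows from this theorem and Lemma \ref{lemT}.

For part (2) we take $\nu=0$ and $f=f_R$ as in \eqref{fR}, so that $z=R^{-1}\chi'(\tau/R)$. Where $|\tau|\le R$, Lemma \ref{lemU} gives $u=-A^3\cG/(L\rho^2)$. Where $R\le|\tau|\le2R$, hypothesis \eqref{HA} shows that $|x|$ is comparable to $R$. There $f/\rho$, $sz$ and $M=4cR^{-2}\chi''(\tau/R)$ are all $O(R^{-2})$, by \eqref{s}. This region contributes $O(R^{-3})$, and we obtain
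\[
\lim_{R\to\infty}U=-\frac1L\int_\R\frac{A\cG}{r^4\cH^2}\,dx<0 .
\]
This completes the proof. \qed

\begin{remark}\label{charge}
Add the term $-F_{\mu\nu}F^{\mu\nu}$ to the Lagrangian, with $F=Q_m\,\mathrm{vol}_\Omega$, and keep $F$ unperturbed. In the notation of Appendix \ref{AppA} this adds $-2Q_m^2N\hat A\hat r^{-2}(1+N_iN^i/N^2)$ to the action density. This term contains neither $n$ nor time derivatives, so that \eqref{T} is unchanged. It replaces $\cF$ by $\cF-2Q_m^2/r^2$ in \eqref{W} and in \eqref{deltaZ}. Consequently \eqref{C2} and \eqref{Toff} hold with $c=LA\cF+2W'=(L-2)A\cF+4AQ_m^2/r^2$. Theorem \ref{main}(1) thus remains true for magnetically charged wormholes.
\end{remark}

\subsection{Proof of Theorem \ref{thindex}}

By Lemma \ref{lemT} we have $J=LK>0$, so that Proposition \ref{propindex} applies to $T$. Since $K>0$ we have $\theta\not\equiv0$, and Theorem \ref{main} shows that the index is at least one. This proves (1). The solutions in (2) are constructed in Appendix \ref{AppB}. The datum $(0,v)$ with $T(v)<0$ has negative energy. \qed

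\subsection{Proof of Theorem \ref{thgrowth}}

Let $\ell=0$. We have $A\mu=A\Theta\nu+4\rho w'-4Ww$ and $(\rho w')'=\frac Ar(r^3\cH w')'+Ww'$. With \eqref{W} this gives $A\cC=-(A\mu)'$. Up to total derivatives, \eqref{Lag} is therefore
\[
A^2r\cH\Big(H'+\frac{\dot n}{A^2}\Big)M-2A\cF\dot z^2-4b\dot\nu\dot z-u .
\]
We insert $k=2w'=\frac{2A}r(sz-\frac14\theta\nu+\frac14M)$ in \eqref{u} and find
\[
u=\frac P{16}\nu^2+B\nu z+Vz^2+M\xi,
\]
where $B,V$ are given by \eqref{BV} and $\xi$ is a linear expression in $z,z',\nu$. The Lagrangian is thus \eqref{L0}, with $a=A\cF$ and $\eta=r\cH(A^2H'+\dot n)-\xi$. Every solution of \eqref{EL0} gives a solution of the linearized equations, by taking $H=0$ and integrating this relation for $n$. The perturbation of the radius at fixed $\phi$ is gauge invariant and equals $Az$, up to the constant $Y$. Part (2) now follows from Proposition \ref{proppont}.

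In part (1) the hypotheses and \eqref{s} give $b/\theta=O(1+|x|)$ and $B/\theta=O((1+|x|)^{-1})$. Since $K/\theta^2\le-4(b/\theta)'$, we have
\begin{equation}\label{Kint}
\int_{-R}^R\frac P{\theta^2}\,dx\le C\int_{-R}^R\frac K{\theta^2}\,dx=O(R).
\end{equation}
For $z_0=\chi(x/R)$ the first two terms of $U_0$ in \eqref{T0U0} are thus $O(1/R)$, and
\[
\lim_{R\to\infty}U_0(z_0)=\int_\R V\,dx=-2\int_\R A^3\cG s^2dx<0 .
\]
Proposition \ref{propconvex} gives a solution for which $T_0(z(t))$ grows exponentially. By \eqref{Kint} and the bound on the support, $T_0(z(t))\lesssim(1+t)\sup_x|z(t,x)|^2$. This proves (1). \qed

\appendix

\section{Proof of Proposition \ref{quad}}\label{AppA}

We write $\simeq$ for equality up to total derivatives. Quadratic terms are integrated over the sphere by means of $\int|\nabla Y|^2=L$ and $\int\det\nabla^2Y=L/2$, which is Bochner's formula. Let $\hat A=Ae^{HY}$ and $\hat r=re^{wY}$. We have $E=E_0-S$, where
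\[
(E_0)^a{}_b=\operatorname{diag}(p+H'Y,\ q+w'Y,\ q+w'Y),\qquad S_{ab}=D_{(a}N_{b)}.
\]
To first order $S^t{}_t=-\dot nY/A^2$, $S_{ti}=\frac12(n+\dot\alpha)\p_iY$ and $S_{ij}=\alpha\nabla_i\nabla_jY$.

\subsection{Terms containing $\nu$}

The background satisfies $\p_N\mathbf L=0$. The quadratic terms containing $\nu$ are therefore $Ar^2\nu Y\delta(\p_N\mathbf L)-A\Sigma\nu^2Y^2$, where the variation is taken at fixed $N$. On the background $G^t{}_t=-r^{-2}$ and $G^i{}_j=0$. We have $R=-2G^a{}_a$ and
\begin{align*}
\delta E^t{}_t&=\Big(H'+\frac{\dot n}{A^2}\Big)Y,&\delta E^i{}_i&=kY,\\
\delta G^t{}_t&=-\frac{(L-2)w}{r^2}Y,&\delta G^i{}_i&=-\Big(\frac{LH}{r^2}+\frac{2\ddot w}{A^2}\Big)Y .
\end{align*}
No other components enter, since $E$ and $G$ are diagonal with equal angular entries on the background. We obtain
\begin{equation}\label{A1}
A\nu\Big(\Theta\Big(H'+\frac{\dot n}{A^2}\Big)+\Gamma k+2(L-2)\tilde\beta w+2\beta\Big(LH+\frac{2r^2\ddot w}{A^2}\Big)\Big)-A\Sigma\nu^2 .
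\end{equation}
From now on $N=1$. Modulo divergences along the hypersurfaces,
\[
(\sqrt{-\gamma})'=\sqrt{-\gamma}\,\sigma_1(E),\qquad(\sqrt{-\gamma}R)'=-2\sqrt{-\gamma}\,G^{ab}E_{ab}.
\]
We can thus replace $\mathbf L$ by $\bar a_0+\cF R+2a_2\sigma_2(E)+2a_3\sigma_3(E)$, where $\bar a_0=a_0-a_1'$.

\subsection{Terms containing the shift}

The part quadratic in $S$ is
\begin{equation}\label{A2}
2Ar^2\Big(\cH(S^t{}_tS^i{}_i-S^t{}_iS^i{}_t)+\cG\det S^i{}_j\Big)\simeq\frac{L\cH}{2A}(n-\dot\alpha)^2+\frac{LA\cG}{r^2}\alpha^2 .
\end{equation}
The part linear in $S$ is $\simeq\sqrt{-\gamma}\,N^bD_a\Pi^a{}_b$, where $\Pi=\operatorname{diag}(\Pi_1,\Pi_2,\Pi_2)$ is the derivative of $2a_2\sigma_2+2a_3\sigma_3$ at $E_0$. On the background
\[
\Pi_1=4a_2q+2a_3q^2,\qquad\Pi_2=2a_2(p+q)+2a_3pq,\qquad\Pi_2-\Pi_1=2\cH s,
\]
and we have $\delta\Pi_1=4\cH w'Y$, $\delta\Pi_2=(2\cH H'+2\cG w')Y$. Moreover
\[
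D_a\Pi^a{}_t=\dot\Pi_1-2(\Pi_2-\Pi_1)\dot wY,\qquad
D_a\Pi^a{}_i=\p_i\Pi_2+(\Pi_2-\Pi_1)H\p_iY .
\]
The contribution to the quadratic action is
\begin{equation}\label{A3}
-\frac{4r^2\cH}An(\dot w'-s\dot w)+2LA\alpha\big(\cH(H'+sH)+\cG w'\big).
\end{equation}
Note that $A\alpha\cH(H'+sH)=r\cH\alpha(AH/r)'\simeq-AH(r\cH\alpha)'/r$.

\subsection{The remaining terms}

The Gauss equation for the spheres in $(\R\times S^2,\gamma)$ gives
\[
\sqrt{-\gamma}\,R\simeq2\hat A+2L\hat AwY-2\dot{\hat r}^2/\hat A .
\]
The last two terms contribute
\begin{equation}\label{A4}
2LA\cF Hw-2r^2\cF\dot w^2/A .
\end{equation}
With $\hat q=\hat r'/\hat r$, what is left of the action is
\[
2\cF\hat A+\hat A\hat r^2(\bar a_0+2a_2\hat q^2)+\hat A'\hat r^2(4a_2\hat q+2a_3\hat q^2)\simeq\hat A\,\mathcal Z(\hat r),
\]
where
\[
\mathcal Z(\hat r)=2\cF+\hat r^2(\bar a_0+2a_2\hat q^2)-\big(\hat r^2(4a_2\hat q+2a_3\hat q^2)\big)'.
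\]
The background equation for $A$ is $\mathcal Z(r)=0$, so there is no term in $H^2$. Using this equation and omitting the factor $Y$, we find
\begin{equation}\label{deltaZ}
\delta\mathcal Z=-4\cF w+r^2(4a_2q-2\Pi_1)w'-4(r^2\cH w')'=-4\cF w-\frac4r(r^3\cH w')'.
\end{equation}
The background equation for $r$ says that $\int A\,\delta\mathcal Z\,dx=0$ for all $w\in C_0^\infty$. Since $r^3\cH(A/r)'=W$, this is \eqref{W}.

For $H=0$ the part depending on $w$ is $e^{2wY}\Phi(x,q+w'Y)$, where
\[
\Phi(x,\hat q)=Ar^2(\bar a_0+4a_2p\hat q+2\cG\hat q^2).
\]
Its first variation vanishes, so that $2\Phi=(\Phi_{\hat q})'$ on the background. Its quadratic part is then $(\Phi_{\hat q}w^2)'+\frac12\Phi_{\hat q\hat q}w'^2$. The last contribution is therefore
\begin{equation}\label{A5}
AH\,\delta\mathcal Z+2Ar^2\cG w'^2 .
\end{equation}
We add \eqref{A1}--\eqref{A4} and \eqref{A5}, and use
\[
2r^2w'^2+2L\alpha w'+\frac{L\alpha^2}{r^2}=\frac{r^2k^2}2-\frac{L(L-2)\alpha^2}{2r^2}.
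\]
After integration by parts in \eqref{A1} we obtain \eqref{Lag}. \qed

\section{The initial value problem}\label{AppB}

We prove the existence statement in Theorem \ref{thindex}(2). Let $\cU(M,\nu,z,f)=Lu$ be given by Lemma \ref{lemU}. Subscripts denote partial derivatives with respect to these four arguments. By \eqref{C2} and \eqref{Toff}, after elimination of $n$,
\[
L\cL\simeq2c\dot z^2-\theta\dot\nu\dot f-\cU+h(f'-d\nu-cz),\qquad h=-\frac{2LA}rH-4\ddot z .
\]
We have to solve
\begin{equation}\label{B1}
\theta(\ddot f-\cU_M)=\cU_\nu+dh,\qquad\theta\ddot\nu=\cU_f+h',\qquad4c\ddot z=4\cU_M'-\cU_z-ch,
\end{equation}
together with
\[
C_1:=4z'+\theta\nu-M=0,\qquad C_2:=f'-d\nu-cz=0 .
\]

We treat $M,\nu,z,f$ as independent unknowns. By an expression we mean a linear combination, with smooth coefficients, of $z$, $f$, $M$, $\nu$ and the $x$-derivatives of $M$ and $\nu$. Let $\fD$ be the operator which differentiates an expression in $x$ and then replaces $z'$ by $(M-\theta\nu)/4$ and $f'$ by $d\nu+cz$. For every expression $\Xi$, the difference $\Xi'-\fD\Xi$ is a linear combination of $C_1$ and $C_2$.

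Define two expressions $F$ and $h$ by the linear system
\begin{equation}\label{B2}
\theta F-dh=\cU_\nu,\qquad
\theta'F-\Big(d'+\frac{c\theta}4\Big)h=\fD\cU_\nu+\frac\theta4\cU_z-d\,\cU_f .
\end{equation}
Its determinant is $J/4=LK/4>0$. We apply $\fD$ to the first equation and subtract the second. This gives
\[
\theta\Big(\fD F+\frac{\cU_z+ch}4\Big)=d\,(\fD h+\cU_f).
\]
Since $\theta$ and $d$ have no common zero, there is a unique expression $\mathcal N$ with
\begin{equation}\label{B3}
\theta\mathcal N=\fD h+\cU_f,\qquad d\,\mathcal N=\fD F+\frac{\cU_z+ch}4 .
\end{equation}
We consider the evolution system
\begin{equation}\label{B4}
\begin{aligned}
\ddot\nu&=\mathcal N,&\ddot M&=\cU_f+\fD\Big(\frac{4\fD\cU_M-\cU_z}c\Big),\\
\ddot f&=F+\cU_M,\qquad&\ddot z&=\frac{4\fD\cU_M-\cU_z-ch}{4c}.
\end{aligned}
\end{equation}

Modulo multiples of $z$ and $f$, Lemma \ref{lemU} gives $\cU_\nu=\frac18LP\nu$ and $\cU_M=\frac14(L-2)A^3\cG M$. By \eqref{B2} we then have $F=d\frac P{2K}\nu'$ and $h=\theta\frac P{2K}\nu'$, modulo undifferentiated terms. Hence \eqref{B4} has the form
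\[
\ddot\nu=\frac P{2K}\nu''+\dots,\qquad\ddot M=\frac{A^2\cG}\cF M''+\dots,\qquad\ddot f=\dots,\qquad\ddot z=\dots,
\]
where the dots stand for linear combinations of $\nu',M',\nu,M,z,f$. In the unknowns
\[
\dot\nu\pm\Big(\frac P{2K}\Big)^{1/2}\nu',\quad\dot M\pm A\Big(\frac\cG\cF\Big)^{1/2}M',\quad\nu,\ M,\ z,\ f,\ \dot z,\ \dot f
\]
this is a first order linear hyperbolic system with diagonal principal part and smooth coefficients. Smooth compactly supported data give a smooth solution with compact support in $x$ for small $|t|$, and for all $t$ if the speeds are bounded.

By \eqref{B3}, the right hand sides of \eqref{B4} satisfy
\[
4\fD\ddot z+\theta\ddot\nu-\ddot M=0,\qquad\fD\ddot f-d\ddot\nu-c\ddot z=0
\]
identically. Thus $\ddot C_1$ and $\ddot C_2$ are linear combinations of $C_1$ and $C_2$. For data in $\cX_\ell\times\cX_\ell$ we have $C_j=\dot C_j=0$ at $t=0$, and so $C_j=0$ for all $t$. Then $\fD=\p_x$ on the solution, and \eqref{B2}--\eqref{B4} imply \eqref{B1}. We recover $w$ and $\alpha$ from \eqref{subs}, $H$ from $h$, and $n$ from $L\cH(n-\dot\alpha)=\dot\mu$. \qed

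\end{document}
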